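\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{braket}
\usepackage[colorlinks]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KMB}{\mathrm{KMB}}

\begin{document}
\title{Entropy production bounds the quantum Fisher information of dissipative dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For GKSL dynamics with local detailed balance, the incoherent part of the quantum Fisher information (QFI) with respect to time is known to be fixed by thermodynamic forces and currents. We show that the entropy production $\Sigma$ controls all of the motion generated by the dissipator, including its coherent part, arbitrarily far from equilibrium. For secular relaxation with any number of reservoirs, the Kubo-Mori-Bogoliubov QFI in the interaction picture obeys $\dd(1/F)/\dd t\geq 2/\dot\Sigma$, and hence $F\leq\Sigma/2t^2$. This extends the known classical bound to quantum systems and strengthens it for classical ones. We determine the optimal constant in the differential inequality for every monotone metric. At finite separation we prove $D(\rho_s\|\rho_t)\leq (t-s)^2\,\Sigma(s)/4st$ for the quantum relative entropy, with an optimal prefactor. This is one case of a three-time inequality that also contains the Alhambra-Woods relaxation bound. We further obtain bounds for arbitrary driving and converses to the geometric bounds on the entropy rate and on the path uncertainty. For the qubit Mpemba effect, our bound on the QFI becomes exact at long times.
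\end{abstract}
\maketitle

\section{Introduction}
A recurring theme of stochastic thermodynamics is that dissipation limits what a system can do. Thermodynamic uncertainty relations bound precision by entropy production, both in steady states~\cite{barato,gingrich} and in transient or driven processes~\cite{liu,koyuk}. Relaxation bounds show that a state cannot move far without producing entropy~\cite{shiraishisaito}. Carrying such statements over to open quantum systems is delicate. Classical proofs typically compare probabilities of trajectories, and the corresponding relations for monitored quantum systems contain extra terms due to coherence~\cite{vusaito,vu}.

Information geometry offers a formulation that refers only to the state. The Fisher information with respect to time, $F(t)$, measures the squared speed of a probability distribution. It can be written in terms of thermodynamic forces~\cite{ito} and of the entropic acceleration~\cite{nicholson}. For constant rates it decreases monotonically~\cite{itodechant}, and Nishiyama and Hasegawa showed that $F(t)\leq\Sigma(t)/2t^2$, where $\Sigma(t)$ is the entropy produced up to time $t$~\cite{nishiyama}. Their bound for open quantum systems is of a different kind: it involves the variance of the interaction Hamiltonian and constrains only the eigenvalues of the state.

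For density matrices there is a whole family of quantum Fisher informations (QFIs)~\cite{petz,scandi}. Each is the sum of a common incoherent part, due to the motion of the eigenvalues, and a coherent part, due to the motion of the eigenvectors. Bettmann and Goold~\cite{bettmann} showed that the classical force-current identity holds for the incoherent part under GKSL dynamics with local detailed balance. They also derived a geometric bound on the entropy rate. The coherent part is absent from their identity and enters their bound as a term with no thermodynamic constraint. More recent work relates the curvature of the relative entropy to nonconservative driving, but only close to a steady state~\cite{auconi,guo}. Far from stationarity, there is a short-time uncertainty relation~\cite{yoshimura}, and there are bounds on the distance from the initial state~\cite{alhambra,vuhasegawa}.

Here we bound the dissipative motion as a whole by the entropy production. The starting point is a pair of quantitative data-processing inequalities, one for all monotone metrics and one for the relative entropy. For relaxation processes, the first gives a differential inequality for the QFI, which singles out the Kubo-Mori-Bogoliubov (KMB) metric. The second bounds the relative entropy between the states at any two times. Neither bound involves the dimension, the transition rates or a coherence correction.

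Sections~\ref{sec:qfi} and~\ref{sec:gksl} fix the geometric and thermodynamic setting. Section~\ref{sec:main} derives the two inequalities and applies them to driven systems. Section~\ref{sec:relax} treats relaxation, and section~\ref{sec:rate} draws the consequences for the entropy rate and the geometric uncertainty. Section~\ref{sec:examples} establishes optimality and discusses the quantum Mpemba effect.

\section{Quantum Fisher information}
\label{sec:qfi}
We work in finite dimension and set $\hbar=k_\mathrm{B}=1$. States have full rank unless we say otherwise. For $\rho=\sum_xp_x\ket{x}\bra{x}$ and traceless Hermitian $\xi,\zeta$, the monotone metrics are
\begin{equation}
\label{eq:metric}
g_f(\xi,\zeta)=\sum_{x,y}\frac{\xi_{xy}^*\,\zeta_{xy}}{m_f(p_x,p_y)},\quad m_f(p,q)=pf(q/p).
\end{equation}
Here $f>0$ is operator monotone, with $f(1)=1$ and $f(z)=zf(1/z)$. The mean $m_f$ is thus symmetric and homogeneous of degree one. We write $\|\xi\|^2_{f,\rho}=g_f(\xi,\xi)$ and omit $\rho$ when it is clear. The harmonic mean (HM), KMB, Wigner-Yanase (WY) and symmetric logarithmic derivative (SLD) metrics correspond, in this order, to
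\begin{equation}
\frac{2z}{1+z}\leq\frac{z-1}{\log z}\leq\frac{(1+\sqrt z)^2}{4}\leq\frac{1+z}{2}.
\end{equation}
The KMB metric is the Hessian of the relative entropy $D(\rho\|\eta)=\Tr[\rho(\log\rho-\log\eta)]$.

Both $D$ and $g_f$ are unitarily invariant and depend smoothly on full-rank states. The only nonelementary input we need is that they contract under every completely positive trace-preserving map $\Lambda$~\cite{lindblad,petz}:
\begin{equation}
\label{eq:dpi}
D(\Lambda\rho\|\Lambda\eta)\leq D(\rho\|\eta),\quad
\|\Lambda\xi\|_{f,\Lambda\rho}\leq\|\xi\|_{f,\rho}.
\end{equation}

Along a path $\rho_t$, the diagonal and off-diagonal terms of Eq.~\eqref{eq:metric} give the incoherent and coherent parts of the QFI,
\begin{equation}
F_f=\|\dot\rho_t\|_f^2=F^{IC}+F_f^{C},\quad F^{IC}=\sum_x\frac{\dot p_x^2}{p_x}.
\end{equation}
The statistical length and divergence up to time $\tau$ are
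\begin{equation}
\cL=\frac12\int_0^\tau\sqrt{F_f}\,\dd t,\quad \mathcal J=\frac\tau4\int_0^\tau F_f\,\dd t.
\end{equation}
They determine the time-averaged QFI $\mathcal I=4\mathcal J/\tau^2$ and the geometric uncertainty $\delta=4(\mathcal J-\cL^2)/\tau^2$~\cite{nicholson,bettmann}.

\section{Open system dynamics}
\label{sec:gksl}
The state obeys the GKSL equation
\begin{equation}
\label{eq:gksl}
\begin{split}
\dot\rho&=\mathcal G\rho=-i[H,\rho]+\cD\rho,\\
\cD\rho&=\sum_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),
\end{split}
\end{equation}
where $H$ and $L_k$ may depend smoothly on time. Full rank is preserved, because $\rho_t\geq K_t\rho_0K_t^\dagger$ with $K_t$ the invertible no-jump propagator. We assume local detailed balance~\cite{horowitz}: the jumps form pairs $(k,k')$ with
\begin{equation}
L_k=e^{\phi_k/2}L_{k'}^\dagger,\quad \phi_{k'}=-\phi_k,
\end{equation}
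where $\phi_k$ is the entropy that jump $k$ delivers to the environment. A Hermitian jump operator $L$ that is its own partner is counted as two copies of $L/\sqrt2$.

In the eigenbasis of $\rho$, let $w_k^{xy}=|\braket{x|L_k|y}|^2$, so that $w_{k'}^{yx}=e^{-\phi_k}w_k^{xy}$. The currents and forces are
\begin{equation}
j_k^{xy}=w_k^{xy}p_y-w_{k'}^{yx}p_x,\quad A_k^{xy}=\phi_k+\log\frac{p_y}{p_x}.
\end{equation}
With the entropy flux $\Phi=\sum_k\phi_k\Tr[L_k\rho L_k^\dagger]$ and the von Neumann entropy $S$, the entropy production rate is~\cite{funo,vusaitoprx}
\begin{equation}
\label{eq:sigma}
\begin{split}
\sigma&=\dot S+\Phi=-\Tr[(\cD\rho)\log\rho]+\Phi\\
&=\frac12\sum_{k,x,y}j_k^{xy}A_k^{xy}=:\langle\langle A\rangle\rangle.
\end{split}
\end{equation}
The sum includes $x=y$. To each metric we associate the rate
\begin{equation}
\label{eq:sigmaf}
\sigma_f=\frac12\sum_{k,x,y}\frac{(j_k^{xy})^2}{m_f(w_k^{xy}p_y,\,w_{k'}^{yx}p_x)},
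\end{equation}
omitting terms with $w_k^{xy}=0$. Since $m_\KMB$ is the logarithmic mean,
\begin{equation}
\label{eq:order}
\sigma_\KMB=\sigma,\qquad \sigma_f\leq\sigma\ \text{ if }f\geq f_\KMB.
\end{equation}
For the SLD metric, Eq.~\eqref{eq:sigmaf} has the form of the pseudo-entropy production rate~\cite{shiraishi}. We write $\Sigma(t)$ and $\Sigma_f(t)$ for the integrals of $\sigma$ and $\sigma_f$ over $[0,t]$.

In this notation, the results of Ref.~\cite{bettmann} are the identity
\begin{equation}
\label{eq:bg1}
F^{IC}=\mathcal B-\ddot S=\langle\langle\dot\phi\rangle\rangle-\langle\langle\dot A\rangle\rangle,
\end{equation}
with $\mathcal B=-\sum_x\ddot p_x\log p_x$, and the inequalities
\begin{equation}
\label{eq:bg2}
\frac{\mathcal I}{\delta}\geq1,\qquad
\Delta\dot S\leq\mathcal C+\int_0^\tau F_f^C\,\dd t-\tau\delta,
\end{equation}
with $\mathcal C=\int_0^\tau\mathcal B\,\dd t$ and $\Delta\dot S=\dot S(\tau)-\dot S(0)$.

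\section{Information loss and entropy production}
\label{sec:main}
\subsubsection{The classical bounds}
For a Markov jump process with constant rates it is known that~\cite{itodechant,nishiyama}
\begin{equation}
\label{eq:classical}
\dot F\leq0,\qquad F(t)\leq\frac{\Sigma(t)}{2t^2}.
\end{equation}
The second bound is obtained by tilting the rates along the currents. This rescales time, and the Fisher information of the tilted trajectories is at most $\Sigma/2$.

Applied to the rates $w_k^{xy}$, such a tilt addresses only the eigenvalues of $\rho$. The dissipator also turns the eigenvectors, on which the rates themselves depend. We therefore replace the tilt by a small unitary rotation in an enlarged Hilbert space.

\subsubsection{Quantum systems}
Fix the dissipator at one instant. For states $\rho,\eta$ and a tangent vector $\xi$ at $\rho$, define the rates of information loss
\begin{align}
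\Gamma_f&=-\frac{\dd}{\dd u}\|e^{u\cD}\xi\|^2_{f,e^{u\cD}\rho}\Big|_{u=0},\\
\Gamma&=-\frac{\dd}{\dd u}D(e^{u\cD}\rho\|e^{u\cD}\eta)\Big|_{u=0}.
\end{align}
If only $\rho$ is evolved, $D(\rho\|\eta)$ changes at the rate
\begin{equation}
P=\Tr[(\cD\rho)(\log\rho-\log\eta)].
\end{equation}
If only $\eta$ is evolved, it therefore changes at the rate $-\Gamma-P$.

Equation~\eqref{eq:dpi} says that $\Gamma_f$ and $\Gamma$ are non-negative. Our first main result is that, for all real $b$ and $c$,
\begin{align}
4bc\,g_f(\xi,\cD\rho)&\leq b^2\,\Gamma_f+2c^2\sigma_f,\label{eq:key1}\\
2bc\,P&\leq b^2\,\Gamma+c^2\sigma,\label{eq:key2}
\end{align}
where $g_f$, $\sigma_f$ and $\sigma$ are evaluated at $\rho$. Taking discriminants gives
\begin{equation}
\label{eq:key}
\sigma_f\,\Gamma_f\geq2\,g_f(\xi,\cD\rho)^2,\qquad \sigma\,\Gamma\geq P^2.
\end{equation}

Every term in Eqs.~\eqref{eq:key1} and~\eqref{eq:key2} is additive over the pairs $(k,k')$, so it suffices to prove them for a single pair. We represent the pair by a collision~\cite{strasberg} with an auxiliary qubit $E$. Its state and its coupling to the system are
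\begin{equation}
\begin{split}
\omega&=\omega_0\ket0\bra0+\omega_1\ket1\bra1,\quad \omega_0/\omega_1=e^{\phi_k},\\
V&=\omega_0^{-1/2}\big(L_k\otimes\ket1\bra0+L_k^\dagger\otimes\ket0\bra1\big).
\end{split}
\end{equation}
This is only a mathematical device and assumes nothing about the physical reservoir. For any system operator $Y$, direct multiplication gives
\begin{equation}
\begin{split}
\Tr_E[V,Y\otimes\omega]&=0,\\
-\tfrac12\Tr_E[V,[V,Y\otimes\omega]]&=\cD Y.
\end{split}
\end{equation}
Let $R=\rho\otimes\omega$. The channel $\Lambda_b(\cdot)=\Tr_E[e^{-ibV}\cdot\,e^{ibV}]$ then satisfies
\begin{align}
\Lambda_b(Y\otimes\omega)&=Y+b^2\cD Y+O(b^3),\label{eq:exp1}\\
\Lambda_b(-i[V,R])&=2b\,\cD\rho+O(b^2).\label{eq:exp2}
\end{align}
Below, $O_3$ stands for terms of at least third order in $(b,c)$.

To prove Eq.~\eqref{eq:key1}, consider the following tangent vector at $R$:
\begin{equation}
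\Xi=\xi\otimes\omega-ic[V,R].
\end{equation}
Its first term is diagonal in $E$ and its second is off-diagonal, so the two are orthogonal. By homogeneity of $m_f$, the first has squared norm $\|\xi\|^2_{f,\rho}$. For the second,
\begin{equation}
\begin{split}
\frac{|\braket{x,1|[V,R]|y,0}|^2}{m_f(p_x\omega_1,p_y\omega_0)}
&=\frac{w_k^{xy}(p_y\omega_0-p_x\omega_1)^2}{\omega_0\,m_f(p_y\omega_0,p_x\omega_1)}\\
&=\frac{(j_k^{xy})^2}{m_f(w_k^{xy}p_y,w_{k'}^{yx}p_x)},
\end{split}
\end{equation}
and the adjoint block supplies the terms with $k'$ in place of $k$. Hence
\begin{equation}
\label{eq:before}
\|\Xi\|_{f,R}^2=\|\xi\|_{f,\rho}^2+2c^2\sigma_f.
\end{equation}
By Eqs.~\eqref{eq:exp1} and~\eqref{eq:exp2}, $\Lambda_b$ maps $R$ to $\rho+b^2\cD\rho+O_3$. It maps $\Xi$ to $\xi+b^2\cD\xi+2bc\,\cD\rho+O_3$. Therefore
\begin{equation}
\label{eq:after}
\begin{split}
\|\Lambda_b\Xi\|^2_{f,\Lambda_bR}={}&\|\xi\|_{f,\rho}^2-b^2\Gamma_f\\
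&+4bc\,g_f(\xi,\cD\rho)+O_3.
\end{split}
\end{equation}
By Eq.~\eqref{eq:dpi}, the expression~\eqref{eq:after} cannot exceed~\eqref{eq:before}. Replacing $(b,c)$ by $(\varepsilon b,\varepsilon c)$ and comparing the terms of order $\varepsilon^2$ proves Eq.~\eqref{eq:key1}.

To prove Eq.~\eqref{eq:key2}, let $R_c=e^{-icV}Re^{icV}$. The population of $\ket1$ in $R_c$ exceeds $\omega_1$ by
\begin{equation}
c^2\big(\Tr[L_k\rho L_k^\dagger]-\Tr[L_{k'}\rho L_{k'}^\dagger]\big)+O_3.
\end{equation}
Since $-\log\omega=-\log\omega_0+\phi_k\ket1\bra1$, the mean of $-\log\omega$ increases by $c^2\Phi+O_3$. The system marginal of $R_c$ is $\Lambda_cR$, and $R_c$ has the same entropy as $R$. Thus
\begin{equation}
\label{eq:Dbefore}
\begin{split}
D(R_c\|\eta\otimes\omega)&-D(\rho\|\eta)\\
&=c^2\big(\Phi-\Tr[(\cD\rho)\log\eta]\big)+O_3\\
&=c^2(\sigma+P)+O_3,
\end{split}
\end{equation}
where we used Eq.~\eqref{eq:sigma}. On the other hand, $\Lambda_bR_c=\Lambda_{b+c}R$, so Eq.~\eqref{eq:exp1} gives
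\begin{equation}
\label{eq:Dafter}
\begin{split}
D\big(\Lambda_bR_c\|&\Lambda_b(\eta\otimes\omega)\big)-D(\rho\|\eta)\\
&=(b+c)^2P-b^2(\Gamma+P)+O_3.
\end{split}
\end{equation}
By Eq.~\eqref{eq:dpi}, the expression~\eqref{eq:Dafter} cannot exceed~\eqref{eq:Dbefore}. The second-order terms give Eq.~\eqref{eq:key2}, which completes the proof.

Data processing on a dilation is an established way to bound the QFI~\cite{escher} and the entropy production~\cite{alhambra}. The step taken here is to give the two arguments different collision angles, so that the cross term $bc$ reproduces the dissipator. For the SLD metric, the first inequality in Eq.~\eqref{eq:key} with $\sigma$ in place of $\sigma_f$ is a form of the short-time uncertainty relation of Yoshimura \emph{et al.}~\cite{yoshimura}.

\subsubsection{Arbitrary driving}
Let two states share the Hamiltonian but feel the dissipator with different strengths,
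\begin{equation}
\dot\rho=-i[H,\rho]+\alpha\cD\rho,\quad \dot\eta=-i[H,\eta]+\kappa\cD\eta,
\end{equation}
with $\alpha$ real and $\kappa>0$. The Hamiltonian does not change $D(\rho\|\eta)$. Equation~\eqref{eq:key2} with $b=\sqrt\kappa$ and $c=(\alpha-\kappa)/(2\sqrt\kappa)$ gives
\begin{equation}
\label{eq:parabola}
\frac{\dd}{\dd t}D(\rho\|\eta)=(\alpha-\kappa)P-\kappa\Gamma\leq\frac{(\alpha-\kappa)^2}{4\kappa}\,\sigma,
\end{equation}
where $\sigma$ is computed from $\rho$ and the unscaled dissipator. This is a quantum counterpart, at the level of states, of the parabolic bound on current fluctuations~\cite{gingrich}. In particular, let $\rho_t^{(\kappa)}$ solve Eq.~\eqref{eq:gksl} from the same initial state, with $\cD$ replaced by $\kappa\cD$. For every protocol,
\begin{equation}
\label{eq:coupling}
D(\rho_t\|\rho_t^{(\kappa)})\leq\frac{(\kappa-1)^2}{4\kappa}\,\Sigma(t).
\end{equation}

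To bound the speed, let $\mathcal G$ depend on time through $vt$, where $v$ is the protocol speed, and keep $\rho_0$ fixed. Differentiating Eq.~\eqref{eq:gksl} shows that $\xi=(t\partial_t-v\partial_v)\rho_t$ obeys
\begin{equation}
\dot\xi=\mathcal G\xi+\cD\rho-i[H,\rho],\quad \xi(0)=0.
\end{equation}
Split $\xi=\xi_\cD+\xi_H$ according to the two source terms. Equation~\eqref{eq:key1} with $b=1$ and $c=1/2$ gives
\begin{equation}
\frac{\dd}{\dd t}\|\xi_\cD\|_f^2=-\Gamma_f+2g_f(\xi_\cD,\cD\rho)\leq\frac{\sigma_f}{2}.
\end{equation}
The part $\xi_H$ is the integral over $u$ of $-i[H_u,\rho_u]$, propagated from $u$ to $t$. By Eq.~\eqref{eq:dpi}, propagation does not increase the norm. Hence
\begin{equation}
\label{eq:driven}
\begin{split}
\|(t\partial_t-v\partial_v)\rho_t\|_f\leq{}&\sqrt{\Sigma_f(t)/2}\\
&+\int_0^t\|i[H_u,\rho_u]\|_{f,\rho_u}\,\dd u.
\end{split}
\end{equation}
For any time-independent generator, the left-hand side is $t\sqrt{F_f(t)}$. For classical dynamics the last term vanishes, and the Cram\'er-Rao inequality returns the Koyuk-Seifert relation for state observables~\cite{koyuk}. In general the last term cannot be dropped, since unitary motion produces no entropy.

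\section{Thermodynamic bounds on relaxation}
\label{sec:relax}
From now on we consider \emph{relaxation processes}. By this we mean that $H$ and $L_k$ are time independent and that $[H,L_k]=-\epsilon_kL_k$ with real $\epsilon_k$. This covers secular master equations with any number of reservoirs, degenerate levels and arbitrary initial coherence. The steady state need not be an equilibrium state.

We pass to the interaction picture, in which
\begin{equation}
\rho_t=e^{t\cD}\rho_0,\qquad F_f=\|\cD\rho_t\|_f^2.
\end{equation}
The jump operators acquire only phases, so $S$, $\sigma$, $\sigma_f$ and $F^{IC}$ are unchanged. The coherent part $F_f^C$ now measures the rotation of the eigenbasis caused by the dissipator. In the Schr\"odinger picture, $\sqrt{F_f}$ differs by at most $\|i[H,\rho_t]\|_f$. We assume $\cD\rho_0\neq0$. Then $F_f>0$ at all times, because $e^{t\cD}$ is invertible.

\subsubsection{Instantaneous speed}
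The velocity $\xi=\cD\rho_t$ itself evolves under $e^{t\cD}$. For this choice, $\Gamma_f=-\dot F_f$ and $g_f(\xi,\cD\rho_t)=F_f$. Equation~\eqref{eq:key} becomes
\begin{equation}
\label{eq:riccati}
-\sigma_f\dot F_f\geq2F_f^2,\quad\text{or}\quad
\frac{\dd}{\dd t}\frac1{F_f}\geq\frac2{\sigma_f}.
\end{equation}
This is our second main result. By Eq.~\eqref{eq:order}, it holds with the physical rate $\sigma$ whenever $f\geq f_\KMB$, and so for the KMB, WY and SLD metrics. For these metrics, integration and the Cauchy-Schwarz inequality give
\begin{equation}
\label{eq:speed}
F_f(t)\leq\left[\frac1{F_f(0)}+2\int_0^t\frac{\dd u}{\sigma(u)}\right]^{-1}\leq\frac{\Sigma(t)}{2t^2}.
\end{equation}
Both statements in Eq.~\eqref{eq:classical} therefore extend to quantum systems. The first inequality in Eq.~\eqref{eq:speed} is strictly stronger than the second, also for classical systems. It decays exponentially whenever $\sigma$ does.

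Combining Eqs.~\eqref{eq:speed} and~\eqref{eq:bg1}, where now $\dot\phi=0$, we find
\begin{equation}
0\leq-\langle\langle\dot A\rangle\rangle\leq\frac{\Sigma(t)}{2t^2}-F_\KMB^C(t).
\end{equation}
The left inequality is that of Refs.~\cite{ito,bettmann}. The right one shows how the coherent part enters the thermodynamic balance: the relaxation of the forces and the rotation of the eigenbasis are limited by the same entropy production.

One may ask which metrics are controlled by $\sigma$. Let $c_f$ be the largest constant such that $-\sigma\dot F_f\geq c_fF_f^2$ for all relaxation processes. Then
\begin{equation}
\label{eq:cf}
c_f=2\inf_{z>0}\frac{f(z)}{f_\KMB(z)}.
\end{equation}
Comparing Eq.~\eqref{eq:sigmaf} term by term gives $\sigma\geq\sigma_f\inf_z(f/f_\KMB)$, so $c_f$ is at least this value. The reverse inequality is shown in section~\ref{sec:examples}. Thus the KMB metric is the largest one with $c_f=2$, while $c_\mathrm{HM}=0$.

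\subsubsection{Finite separations}
Take times $s\geq0$ and $t>r\geq0$. For $0\leq u\leq1$, consider the pair of states $\rho_{r+u(s-r)}$ and $\rho_{r+u(t-r)}$, which coincide at $u=0$. As functions of $u$ they obey Eq.~\eqref{eq:parabola} with $\alpha=s-r$ and $\kappa=t-r$. Integrating over $u$ gives our third main result,
\begin{equation}
\label{eq:three}
D(\rho_s\|\rho_t)\leq\frac{(t-s)^2}{4(t-r)}\,\frac{\Sigma(s)-\Sigma(r)}{s-r}.
\end{equation}
For $r=s$ the last fraction is read as $\sigma(s)$. The choice $r=0$ gives
\begin{equation}
\label{eq:two}
D(\rho_s\|\rho_t)\leq\frac{(t-s)^2}{4st}\,\Sigma(s),\quad s,t>0,
\end{equation}
which reduces to $F_\KMB\leq\Sigma/2t^2$ as $s\to t$. The choice $s=0$ gives
\begin{equation}
\label{eq:aw}
\Sigma(r)\geq\sup_{t>r}\frac{4r(t-r)}{t^2}\,D(\rho_0\|\rho_t).
\end{equation}

At $t=2r$, Eq.~\eqref{eq:aw} reads $\Sigma(r)\geq D(\rho_0\|\rho_{2r})$. For a single thermal bath this is the theorem of Alhambra and Woods~\cite{alhambra}; see Ref.~\cite{shiraishisaito} for classical systems. Here it holds for several reservoirs, a case for which Van Vu and Hasegawa obtained a bound by a measured relative entropy~\cite{vuhasegawa}.

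The freedom in $t$ improves the bound even for one bath. As $r\to0$, $D(\rho_0\|\rho_{2r})=O(r^2)$ places no constraint on the rate. Equation~\eqref{eq:aw} instead yields $\sigma(0)\geq4D(\rho_0\|\rho_t)/t$ for every $t>0$.

The integrated bounds extend to initial states without full rank. Indeed, $\Sigma(t)=S(\rho_t)-S(\rho_0)+\int_0^t\Phi\,\dd u$ is continuous in $\rho_0$, and $D$ is lower semicontinuous. Equation~\eqref{eq:three} with $r\neq s$ therefore holds for every $\rho_0$. So does $F_\KMB\leq\Sigma/2t^2$ at times when $\rho_t$ has full rank.

\section{Entropy rate and geometric uncertainty}
\label{sec:rate}
We now derive converses to both inequalities in Eq.~\eqref{eq:bg2}. In this section $F=F_f$ with $f\geq f_\KMB$, and $\Sigma=\Sigma(\tau)$. For other metrics the same statements hold with $\Sigma_f$.

Equation~\eqref{eq:riccati} gives $F\leq(-\sigma\dot F/2)^{1/2}$. By the Cauchy-Schwarz inequality,
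\begin{equation}
\label{eq:action}
\int_0^\tau F\,\dd t\leq\sqrt{\tfrac12\Sigma\,[F(0)-F(\tau)]}.
\end{equation}
By Eq.~\eqref{eq:bg1}, the left-hand side equals $\mathcal C+\int_0^\tau F^C\dd t-\Delta\dot S$. The change of the entropy rate is thus confined from both sides,
\begin{equation}
\begin{split}
\tau\delta&\leq\mathcal C+\int_0^\tau F^C\,\dd t-\Delta\dot S\\
&\leq\sqrt{\tfrac12\Sigma\,[F(0)-F(\tau)]},
\end{split}
\end{equation}
where the first inequality is that of Ref.~\cite{bettmann}.

Next, Eq.~\eqref{eq:riccati} forces the speed to decrease, so $\delta$ cannot be too small. To quantify this, let $y=\frac12\log F$. It decreases strictly in time and satisfies $F\leq-\sigma\dot y$. Let $\langle\cdot\rangle$ be the average over $[0,\tau]$ with weight $\sqrt F\,\dd t/(2\cL)$, and let $\nu>0$ be the variance of $y$ under this weight. For any continuous $\psi\geq0$,
\begin{equation}
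\begin{split}
2\cL\,\langle\psi(y)\rangle&\leq\int_0^\tau\psi(y)\sqrt{-\sigma\dot y}\,\dd t\\
&\leq\Big[\Sigma\int_{-\infty}^{\infty}\psi(y)^2\,\dd y\Big]^{1/2}.
\end{split}
\end{equation}
We choose $\psi=\max\{5\nu-(y-\langle y\rangle)^2,0\}$, the extremal parabola of Hodges and Lehmann~\cite{hodges}. Then $\langle\psi\rangle\geq4\nu$ and $\int\psi^2\dd y=\frac{16}{15}(5\nu)^{5/2}$, which gives
\begin{equation}
\nu\geq\frac{144}{125}\,\frac{\cL^4}{\Sigma^2}.
\end{equation}
With $y'$ an independent copy of $y$, we also have
\begin{equation}
\frac{\mathcal J}{\cL^2}=\langle e^y\rangle\langle e^{-y}\rangle=\langle\cosh(y-y')\rangle\geq1+\nu.
\end{equation}
Since $\mathcal I/\delta=1+\cL^2/(\mathcal J-\cL^2)$, we conclude that
\begin{equation}
\label{eq:uncertainty}
1\leq\frac{\mathcal I}{\delta}\leq1+\frac{125}{144}\,\frac{\Sigma^2}{\cL^4}.
\end{equation}
The lower bound holds for any path, whereas the upper bound is thermodynamic. A relaxing system can cover a length $\cL$ at nearly constant speed only if $\Sigma\gg\cL^2$.

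Finally, Eq.~\eqref{eq:riccati} and $(tF-\sigma)^2\geq0$ give
\begin{equation}
\frac{\dd}{\dd t}(t^2F)\leq2tF-\frac{2t^2F^2}{\sigma}\leq2\sigma-2tF,
\end{equation}
so that $\int_0^\tau tF\,\dd t\leq\Sigma$. The Cauchy-Schwarz inequality then yields, for $0<t_1<t_2$, the speed limit
\begin{equation}
\label{eq:log}
[\cL(t_2)-\cL(t_1)]^2\leq\frac{\Sigma(t_2)}{4}\log\frac{t_2}{t_1}.
\end{equation}
Integrating $F\leq\Sigma(t_2)/2t^2$ instead would give $\frac18\Sigma(t_2)\log^2(t_2/t_1)$, with one more power of the logarithm.

\section{Optimality and the quantum Mpemba effect}
\label{sec:examples}
\subsubsection{Biased walk on a ring}
We first show that the prefactors in Eq.~\eqref{eq:two} and in $F\leq\Sigma/2t^2$ cannot be lowered. Take a ring of $N$ sites with shift operator $T$. Let $H=0$ and $L_\pm=\sqrt{w_\pm}\,T^{\pm1}$, with $w_\pm=N\pm N^{3/4}$, and start at site $0$. We fix $s\neq t$ and let $N\to\infty$. Since $S\leq\log N$, the flux dominates the entropy production:
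\begin{equation}
\label{eq:ringsigma}
\Sigma(s)=4s\sqrt N\,[1+o(1)].
\end{equation}
The net number of steps $n_t$ is a difference of independent Poisson variables. It has variance $2Nt$ and mean $Jt$, where $J=2N^{3/4}$.

Let $W$ be the set of sites within $N^{5/8}$ of $Js$. By Chebyshev's inequality, its probability $p_s(W)$ at time $s$ tends to one. Being in $W$ at time $t$ requires $|n_t-Jt|\geq h$, where $h=J|t-s|-N^{5/8}$. For $\theta=O(N^{-1/4})$, the cumulant generating function of $n_t-Jt$ is
\begin{equation}
2Nt(\cosh\theta-1)+Jt(\sinh\theta-\theta)=Nt\theta^2+O(1).
\end{equation}
The Chernoff bound with $\theta=\pm h/(2Nt)$ gives $\log p_t(W)\leq-h^2/(4Nt)+O(1)$. Coarse-graining to $W$ and its complement, we obtain
\begin{equation}
\begin{split}
D(\rho_s\|\rho_t)&\geq-p_s(W)\log p_t(W)-\log2\\
&\geq\frac{(t-s)^2}{t}\sqrt N\,[1-o(1)].
\end{split}
\end{equation}
By Eq.~\eqref{eq:ringsigma}, the ratio of the two sides of Eq.~\eqref{eq:two} tends to one.

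For the QFI, consider the observable $\sin(qn_t)$ with $q=2\pi/N$. Its variance is at most $2Ntq^2$. Its mean is $\operatorname{Im}e^{t\chi}$, with $\chi=2N(\cos q-1)+iJ\sin q$, and changes at the rate $Jq[1+o(1)]$. The Cram\'er-Rao inequality gives $t^2F\geq2t\sqrt N\,[1-o(1)]$, which matches $\Sigma(t)/2$.

\subsubsection{Thermalising qubit}
Consider a qubit with level splitting $\epsilon$ in a bath at inverse temperature $\beta$. The jump operators are $\sqrt{\gamma_-}\ket g\bra e$ and $\sqrt{\gamma_+}\ket e\bra g$, with $\gamma_-/\gamma_+=e^{\beta\epsilon}$. Let $\rho_\beta$ be the Gibbs state, $X$ and $Z$ the Pauli matrices, and $\lambda=(\gamma_++\gamma_-)/2$. For a suitable phase of $\ket e$,
\begin{equation}
\rho_t=\rho_\beta+a_Xe^{-\lambda t}X+a_Ze^{-2\lambda t}Z.
\end{equation}
The entropy production rate is $\sigma=-\dot\Delta$, where $\Delta(t)=D(\rho_t\|\rho_\beta)$ is $\beta$ times the excess non-equilibrium free energy.

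First let $a_Z=0$, and let $a=a_Xe^{-\lambda t}$ be small. With the means $m_f$ evaluated at the two Gibbs populations,
\begin{equation}
\label{eq:qubit}
F_f=\frac{2\lambda^2a^2}{m_f}+O(a^3),\quad
\sigma=\frac{2\lambda a^2}{m_\KMB}+O(a^3).
\end{equation}
Since $F_f$ is smooth in $a$, we have $\dot F_f=-2\lambda F_f+O(a^3)$, and so
\begin{equation}
\lim_{a\to0}\frac{-\sigma\dot F_f}{F_f^2}=\frac{2m_f}{m_\KMB}=\frac{2f(e^{\beta\epsilon})}{f_\KMB(e^{\beta\epsilon})}.
\end{equation}
Here $\beta\epsilon>0$ is arbitrary, and $f/f_\KMB$ is continuous and invariant under $z\to1/z$. This completes the proof of Eq.~\eqref{eq:cf}. The eigenvalues move only at order $a^2$, so $F^{IC}=O(a^4)$. In this limit the KMB bound is saturated entirely by the coherent part, which Eq.~\eqref{eq:bg1} does not see.

The same limit saturates Eq.~\eqref{eq:action} for the KMB metric. If also $\lambda\tau\to0$, it gives $\mathcal I/\delta\simeq12/(\lambda\tau)^2$ and $\Sigma/\cL^2\simeq4/(\lambda\tau)$. The constant $125/144$ in Eq.~\eqref{eq:uncertainty} therefore cannot be lowered below $3/4$.

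This qubit also displays the thermodynamic Mpemba effect of Moroder \emph{et al.}~\cite{moroder}, whose geometry was studied in Ref.~\cite{bettmann}. A coherent reference state ($a_X\neq0$) is unitarily rotated to a diagonal state ($a_X=0$) of higher free energy, which nevertheless relaxes faster. The effect is defined by the crossing of the two curves $\Delta(t)$. Equation~\eqref{eq:speed} shows that each of these curves bounds the corresponding statistical speed,
\begin{equation}
\label{eq:mpemba}
F_\KMB(t)\leq\left[2\int_0^t\frac{\dd u}{|\dot\Delta(u)|}\right]^{-1}.
\end{equation}

At long times $\rho_t-\rho_\beta\simeq e^{-\mu t}\zeta$ for a fixed operator $\zeta\neq0$. The rate is $\mu=\lambda$ for the reference state and $\mu=2\lambda$ for the rotated state. With $M=\|\zeta\|^2_{\KMB,\rho_\beta}$, we have
\begin{equation}
F_\KMB\simeq\mu^2Me^{-2\mu t},\qquad |\dot\Delta|\simeq\mu Me^{-2\mu t}.
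\end{equation}
The ratio of the two sides of Eq.~\eqref{eq:mpemba} thus tends to one for both states, however far from equilibrium they start. The bound reproduces the exponential speed-up together with its prefactor. The weaker bound $\Sigma/2t^2$ decays as $t^{-2}$ for both states and cannot detect the speed-up.

\section{Conclusion}
We have shown that entropy production constrains the coherent as well as the incoherent part of dissipative quantum motion. For relaxation processes, the inverse KMB QFI grows at least at the rate $2/\sigma$, and Eq.~\eqref{eq:cf} gives the optimal constant for every other monotone metric. The three-time inequality~\eqref{eq:three} extends the resulting speed limit to finite separations and joins it to the known relaxation bounds. As consequences, the entropy rate and the geometric uncertainty are now bounded from both sides.

The proofs assume finite dimension and local detailed balance. For driven or non-secular dynamics they give Eqs.~\eqref{eq:coupling} and~\eqref{eq:driven}, while the bounds of sections~\ref{sec:relax} and~\ref{sec:rate} need a time-independent secular generator. We have not determined the optimal constant in Eq.~\eqref{eq:uncertainty}, which lies between $3/4$ and $125/144$. It would also be interesting to know which of the bounds survive for reservoirs with memory.

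\end{document}
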